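\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\A}{\mathcal A}
\newcommand{\hh}{\hat h}
\newcommand{\tH}{\widetilde H}
\newcommand{\co}{\colon\thinspace}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Cobordism classes and singular maps]
{Cobordism classes of manifolds admitting fold maps and corank one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

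\begin{abstract}
We list the unoriented cobordism classes that contain an orientable
$n$-manifold with a fold map into $\R^{n-1}$. Apart from zero, they are four
sporadic classes and one infinite sequence, which comes from Mahowald's family
$\eta_j$. In arbitrary codimension we give necessary conditions and sufficient
conditions, in terms of binary digits, for a non-bounding manifold with a fold
map or a corank one map to exist. We also prove a conjecture of Kalm\'ar and
Terpai. The classification is obtained by projectivizing the kernel bundle over
the singular set and studying the stable Hurewicz image of
$\RP^\infty\times\RP^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A closed manifold of odd Euler characteristic can have a fold map into $\R^p$
only for $p=1,3,7$. Saeki and Sakuma \cite{SS} deduced this from Adams' theorem
on the Hopf invariant. The parity of the Euler characteristic is a single
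Stiefel--Whitney number, and our aim is to obtain equally sharp statements about
the whole cobordism class.

Let $M$ be a closed $n$-manifold and $n>k\geq0$. A smooth map
$f\co M\to\R^{n-k}$ is a {\it corank $1$ map} if $df$ has rank at least $n-k-1$
everywhere. Morin maps are examples. The map is a {\it fold map} if near each
singular point it has the form
$$(x_1,\dots,x_n)\mapsto(x_1,\dots,x_{n-k-1},\pm x_{n-k}^2\pm\dots\pm x_n^2).$$
Kalm\'ar and Terpai \cite{KT} proved that an orientable $M$ with a fold map into
$\R^{n-1}$ is null-cobordant unless $n=2^a+2^b-1$ with $a>b\geq 0$. In each
exceptional dimension they confined $[M]$ to a space of dimension one or two,
without deciding which classes occur. We decide this. Let
$H_{r,s}\subset\RP^r\times\RP^s$ be the Milnor hypersurface of bidegree $(1,1)$.

\begin{thm}\label{i:fold}
Let $n\geq2$. A nonzero class in the unoriented cobordism group $\mathfrak N_n$
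contains an orientable manifold with a fold map into $\R^{n-1}$ if and only if it
is the class of one of
\begin{equation}\label{list}
\CP^2,\quad H_{4,8},\quad H_{4,16},\quad H_{8,16},\quad H_{2,2^j}\ \ (j\geq2).
\end{equation}
\end{thm}

Allowing all singularities of corank $1$ adds just one dimension.

\begin{thm}\label{i:corank}
Let $n\geq 2$. A non-bounding orientable $n$-manifold with a corank $1$ map into
$\R^{n-1}$ exists if and only if $n\in\{4,8,11,19,23\}$ or $n=2^j+1$ with
$j\geq2$.
\end{thm}

For example, an orientable $35$-manifold with a Morin map into $\R^{34}$ bounds,
although $H_{4,32}$ satisfies all the relations among characteristic numbers
found in \cite{KT}. We translate the problem into a question on stably spherical
homology classes of $\RP^\infty\times\RP^\infty$, see Theorems~\ref{real} and
\ref{hur}. The infinite sequence comes from Mahowald's construction \cite{Ma} of
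the elements $\eta_j\in\pi^s_{2^j}$. The dimensions $19$ and $23$ come from the
spin representation of $Spin(7)$. The remaining dimensions are excluded by Adams
differentials.

The infinite sequence shows that the following analogue of the Saeki--Sakuma
theorem is sharp. Recall that the de Rham invariant of an orientable $n$-manifold,
$n\equiv1\bmod4$, is the number $w_2w_{n-2}[M]$.

\begin{thm}\label{i:rham}
Let $p\geq4$. A closed orientable manifold with nonzero de Rham invariant and a
fold map into $\R^p$ exists if and only if $p$ is a power of $2$.
\end{thm}

Next we drop the assumptions on the codimension and on orientability. Let
$\al(m)$ be the number of ones in the binary expansion of $m$.

\begin{thm}\label{i:digit}
Let $p\geq 2$, $k\geq0$ and $n=p+k$.
\begin{enumerate}[\rm (1)]
\item If $\al(n+i)>k+3$ for all $0\leq i\leq k+4$, then every closed
$n$-manifold with a corank $1$ map into $\R^p$ is null-cobordant.
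\item If $k\geq2\al(p)+15$, then some non-bounding $n$-manifold has a fold map
into $\R^p$.
\end{enumerate}
\end{thm}

For almost all $p$ these two bounds on $k$ differ asymptotically by a factor of
$2$, see Corollary~\ref{growth}. Our last result contains
\cite[Conjecture~3.20]{KT}. That conjecture concerns $k=2^a-1$ and allows
exceptions for $n=2^s$ and $n=2^s+1$. We show that there are none.

\begin{thm}\label{i:conj}
Let $n>k\geq2$. If $w_1(M)=\dots=w_k(M)=0$ and $M$ has a fold map into
$\R^{n-k}$, then $M$ is null-cobordant.
\end{thm}

Besides \cite{KT} and \cite{SS}, the following earlier work is closest to ours.
\begin{itemize}
\item
The h-principles of Eliashberg \cite{El} and Ando \cite{An} reduce the existence
of fold maps to homotopy theory. For even $k$ the outcome is a condition on the
number of independent sections of $TM\oplus\ep^1$. For odd $k$ this condition is
sufficient but not necessary.
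\item
Existence criteria for low-dimensional targets are given in \cite{Sa2, SSS}; the
case $n=4$ of Theorem~\ref{i:fold} follows from \cite{Sa2}. Further cohomological
obstructions appear in \cite{Sa1, FM}. Cobordism groups of fold maps were studied
through their singular sets by Kalm\'ar \cite{Ka} and Sadykov \cite{Sad}.
\item
Minami \cite{Mi} studied stably spherical classes of
$\RP^\infty\times\RP^\infty$ in the degrees $2^j-2$, which are complementary to
the degrees needed here. The observation that $\eta_j$ lifts through the double
transfer is, to our knowledge, also his. The Adams spectral sequence of
$\RP^\infty$ in low filtrations was studied in \cite{CLM, Li}.
\item
The use of binary digits to prove that a manifold bounds goes back to Peterson
\cite{Pe} and Wood \cite{Wo}.
\end{itemize}

Section 2 states the results on singular sets and spherical classes, and Section 3
states the results on source manifolds in their general form. The respective
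proofs occupy Sections 4 and 5.

\subsection*{Conventions}

Manifolds are smooth, $M$ is closed of dimension $n$, and $Q$ is a stably
parallelizable manifold of dimension $p=n-k$, where $n>k\geq0$. Cobordism is
unoriented. Homology and cohomology have coefficients in $\Z_2$, and spectra are
localized at $2$. We write $\ep^r$ for a trivial bundle, $\bar w=w^{-1}$ for the
dual Stiefel--Whitney class, and often omit pull-backs. We put $P=\RP^\infty$ and
let $e_i$ generate $H_i(P)$. The Steenrod algebra is $\A$ and its conjugation is
$\chi$. An element of an $\A$-module is {\it hit} if it has the form
$\sum_{i>0}\Sq^ig_i$. Statements of \cite{KT} are numbered as in the arXiv
version of May 2010.

\section{Singular sets and spherical classes}

For every closed manifold $Y$, Wu's relations can be written as
\begin{equation}\label{wu}
\langle\bar w(Y)\Sq g,[Y]\rangle=0\quad\text{if }g\in H^i(Y),\ i<\dim Y.
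\end{equation}
The number $w_n[M]$ is zero for odd $n$, and for even $n$ the class $w_n(M)$ is
the square of a Wu class. So $[M]$ is determined by the numbers
$w_{i_1}\cdots w_{i_h}[M]$ with $h\geq2$.

Let $E$ be a stably trivial $p$-dimensional bundle over $M$. Let
$\Phi\co TM\to E$ have rank at least $p-1$ everywhere and be transverse to the
locus of maps of rank $p-1$. The differential of a fold map $M\to Q$ is of this
kind, and so is that of any corank $1$ map after a small perturbation. Let
$i\co\Si\to M$ be the inclusion of the singular set of $\Phi$, a closed
$(p-1)$-manifold. It carries the kernel bundle $K$ of dimension $k+1$ and the
cokernel line bundle $L$. Its normal bundle is $\Hom(K,L)\cong K\otimes L$, and
$TM|_\Si\oplus L\cong K\oplus E|_\Si$. We write $t=w_1(L)$. The following
formulas are standard, compare \cite{Po, Sa1}.

\begin{lem}\label{loc}
We have $i^*w(M)=w(K)(1+t)^{-1}$ and $w_{k+1+j}(M)=i_!(t^j)$ for $j\geq0$.
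\end{lem}

If there is a nondegenerate bilinear form $K\otimes K\to L$, then
\begin{equation}\label{selfdual}
K\otimes L\cong K,\quad\text{and hence $T\Si\oplus L$ is stably trivial.}
\end{equation}
For a fold map the Hessian is such a form. If $k=1$ and $M$ is orientable, then
$L\cong\det K$, so the exterior product is such a form for every $\Phi$.

\begin{defn}
A {\it singular datum} is a closed $(n-2)$-manifold $\Si$ with a $2$-plane bundle
$K$ such that $T\Si\oplus L$ is stably trivial, where $L=\det K$. It is a
{\it fold datum} if there is a nondegenerate symmetric form $K\otimes K\to L$. We
write $t=w_1(K)$ and $x=w_2(K)$. An orientable manifold $M$ {\it corresponds} to
the datum if
\begin{equation}\label{numbers}
w_{i_1}\cdots w_{i_h}[M]=x^{h-1}t^{n-2h}[\Si]
\end{equation}
whenever $h\geq2$, all $i_l\geq2$ and $\sum i_l=n$.
\end{defn}

Thus a datum determines the cobordism class of any corresponding manifold. For
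fold maps, the fact that the left side of \eqref{numbers} depends only on $h$ was
found in \cite{KT}. The main point of the next theorem is that every datum
occurs.

\begin{thm}\label{real}
Let $n\geq4$.
\begin{enumerate}[\rm (1)]
\item An orientable $M$ with a corank $1$ map (a fold map) into $Q^{n-1}$
corresponds to a singular datum (a fold datum).
\item To every singular datum (fold datum) there corresponds an orientable $M$
with a corank $1$ map (a fold map) into $\R^{n-1}$.
\end{enumerate}
\end{thm}

Write $H^*(P\times P)=\Z_2[y,z]$. A class $u\in H_d(P\times P)$ is
{\it primitive} if it vanishes on hit polynomials. It is {\it spherical} if it is
the image of the fundamental class of a stably parallelizable closed manifold, that
is, if it lies in the stable Hurewicz image. The spherical classes form a
$GL_2(\Z_2)$-submodule of the primitive classes.

The primitive classes are known by work of Peterson, see \cite{Si} and
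\cite[Chapter~1]{WW}. They vanish unless $d=2^a+2^b-2$ with $a\geq b\geq0$. For
$a=b$ they are spanned by $e_{2^a-1}\otimes e_{2^a-1}$. For $a>b$ they are spanned
by the $GL_2(\Z_2)$-orbit
\begin{gather*}
u_1=e_{2^a-1}\otimes e_{2^b-1},\qquad u_2=e_{2^b-1}\otimes e_{2^a-1},\\
u_3=\sum_{i=1}^{2^{a-b}}e_{2^bi-1}\otimes e_{d+1-2^bi}.
\end{gather*}
These three classes are independent if $a\geq b+2$, and their sum is zero if
$a=b+1$.

\begin{thm}\label{hur}
Let $a>b\geq0$ and $d=2^a+2^b-2$. If
$$a\leq3,\quad\text{or}\quad b=1,\quad\text{or}\quad(a,b)\in\{(4,2),(4,3)\},$$
then all primitive classes in $H_d(P\times P)$ are spherical. Otherwise zero is
the only spherical class in this degree.
\end{thm}

\section{Cobordism class of the source manifold}

\subsection{Maps of codimension $-1$}

Theorems~\ref{i:fold} and \ref{i:corank} are contained in the following.

\begin{thm}\label{main}
Let $n\geq2$, and let $M$ be orientable and not null-cobordant.
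\begin{enumerate}[\rm (1)]
\item If $M$ has a corank $1$ map into $Q^{n-1}$, then $n\in\{4,8,11,19,23\}$ or
$n=2^j+1$ with $j\geq2$.
\item If $M$ has a fold map into $Q^{n-1}$, then it is cobordant to one of the
manifolds \eqref{list}.
\end{enumerate}
Conversely, each manifold in \eqref{list} is cobordant to an orientable manifold
with a fold map into the Euclidean space of one dimension less, and some
non-bounding orientable $8$-manifold has a corank $1$ map into $\R^7$.
\end{thm}

\begin{rem}
If $4\nmid n$, then Stiefel--Whitney numbers determine the oriented cobordism
class, so we also obtain the oriented classification for fold maps. We do not
determine the possible Pontryagin numbers for $4\mid n$, nor the classes of
non-orientable sources.
\end{rem}

\begin{thm}\label{rham}
Let $M$ be orientable, $n\equiv1\bmod4$ and $w_2w_{n-2}[M]\neq0$. If $M$ has a
fold map into $Q^p$ with $p\geq4$, then $p$ is a power of $2$. The manifolds
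$H_{2,2^j}$, $j\geq2$, have nonzero de Rham invariant.
\end{thm}

Together with Theorem~\ref{main}, this gives Theorem~\ref{i:rham}.

\begin{rem}
In particular, there is an orientable $(2^j+1)$-manifold with a fold map into
$\R^{2^j}$ and with no fold map into $\R^p$ for $2^{j-1}<p<2^j$, where $j\geq3$.
Since $w_{n-2}\neq0$, its bundle $TM\oplus\ep^1$ has at most three independent
sections. These examples contradict \cite[Remark~3.15]{KT}, which says that the de
Rham invariant vanishes for fold maps of codimension $-1$. They are consistent
with \cite[Theorem~3.12]{KT}, where they fall under the exceptional case $b=1$.
\end{rem}

\subsection{Maps of arbitrary codimension}

\begin{thm}\label{digit}
\begin{enumerate}[\rm (1)]
\item If $M$ is not null-cobordant and has a corank $1$ map into $Q^{n-k}$, then
$\al(n+i)\leq k+3$ for some $0\leq i\leq k+4$.
\item If $p\geq2$ and $k\geq2\al(p)+15$, then some non-bounding $(p+k)$-manifold
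has a fold map into $\R^p$.
\end{enumerate}
\end{thm}

\begin{cor}\label{growth}
Let $k(p)$ be the least $k\geq 0$ such that some non-bounding $(p+k)$-manifold has
a fold map into $\R^p$. For each $\delta>0$, the inequalities
$$(\tfrac12-\delta)\log_2p\leq k(p)\leq(1+\delta)\log_2p$$
hold on a set of integers $p$ of density one. The same is true for Morin maps and
for corank $1$ maps.
\end{cor}

\begin{thm}\label{conj}
Let $k\geq2$ and $w_1(M)=\dots=w_k(M)=0$. If $M$ has a fold map into $Q^{n-k}$,
then $M$ is null-cobordant.
\end{thm}

\section{Constructing singular maps and spherical classes}

We use the Kahn--Priddy theorem in the following form \cite{KP, Ad2}. Let
$\lambda\co P\to S^0$ be a stable map which is nonzero on $\pi_1^s$. Then every
stable map from a connected finite complex to $S^0$ factors $2$-locally through
$\lambda$.

\subsection{Realizing a singular datum}

\begin{proof}[Proof of Lemma~\ref{loc}]
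The first formula follows from $TM|_\Si\oplus L\cong K\oplus E|_\Si$. Let $\ell$
be the tautological line bundle of $\pi\co\RP(E^*)\to M$, and let $\xi=w_1(\ell)$.
Composition with $\Phi$ defines a transverse section of $\Hom(\ell,T^*M)$. Its
zero set projects diffeomorphically onto $\Si$, and $\ell=L^*$ there. The class
dual to the zero set is $\sum w_r(M)\xi^{n-r}$. Since $w(E)=1$, the class
$\pi_!(\xi^e)$ is $1$ for $e=p-1$ and zero otherwise. Hence
$i_!(t^j)=\pi_!\sum w_r(M)\xi^{n-r+j}=w_{k+1+j}(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
(1) By \eqref{selfdual}, the singular set with its kernel bundle is a datum of the
required kind. Lemma~\ref{loc} gives $w_r(M)=i_!(t^{r-2})$ and
$i^*w_r(M)=xt^{r-2}$ for $r\geq2$, and \eqref{numbers} follows.

(2) Let $\beta\co K\otimes K\to L$ be a nondegenerate symmetric form in the fold
case, and the exterior product otherwise. Choose a stable trivialization of
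$E=T\Si\oplus L$. As the rank of $E$ exceeds $\dim\Si$, it comes from a
trivialization $E\cong\ep^{n-1}$. On the disk bundle $D$ of $K$ define
$$\Phi\co TD\cong T\Si\oplus K\to E,\qquad\Phi_v(\xi,w)=(\xi,\beta(v,w)).$$
This map is transverse to the corank $1$ locus. Its singular set is the zero
section, with kernel $K$ and cokernel $L$. Over $\partial D$ it is onto, and its
kernel is $\det K\otimes L^*=\ep^1$. So $TD|_{\partial D}$ is framed, and
$\partial D$ represents an element $\partial(\Si)$ of the finite framed cobordism
group $\pi^s_{n-1}$.

We first make $\partial(\Si)$ vanish without changing the right side of
\eqref{numbers}. After replacing $\Si$ by an odd number of copies of itself, we
may assume that $\partial(\Si)$ is $2$-primary. Now consider the fold data
$$(\Si',\ep^1\oplus L'),\qquad\beta\big((s,l),(s',l')\big)=sl'+s'l,$$
where $L'$ is a line bundle and $T\Si'\oplus L'$ is stably trivialized. They have
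$x=0$, so they do not contribute to \eqref{numbers}. The pairs $(\Si',L')$
represent the elements of $\pi^s_{n-1}(MO(1))=\pi^s_{n-1}(P)$. The circle bundle
of $\ep^1\oplus L'$, and the stable isomorphism of its vertical tangent bundle
with $L'$ given by $\beta$, are pulled back from $BO(1)$. Hence the fiberwise
Pontryagin--Thom construction gives one stable map $\lambda\co P\to S^0$ inducing
$(\Si',L')\mapsto\partial(\Si')$ in all dimensions.

If $\Si'$ is a point, then $\partial(\Si')$ is the unit circle, with $T\R^2$
framed along it by the gradient of a saddle and its perpendicular. This framing
differs from the constant one by a loop of degree $-1$, so it does not bound. Thus
$\lambda$ is nonzero on $\pi_1^s$. By the Kahn--Priddy theorem, some $\Si'$
satisfies $\partial(\Si')=-\partial(\Si)$. We replace $\Si$ by $\Si\sqcup\Si'$.

Now $\partial D$ bounds a compact connected manifold $W$ over which the framing
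extends stably. The framing itself then extends over the complement of a point of
$W$, and the remaining obstruction lies in the kernel of
$\pi_{n-1}SO(n)\to\pi_{n-1}SO$. This kernel is generated by $[TS^n]$ and has order
at most $2$ for odd $n$. A connected sum with $S^1\times S^{n-1}$ subtracts
$[TS^n]$ from the obstruction. For even $n$, a connected sum with
$S^2\times S^{n-2}$ adds $[TS^n]$. So we may assume that the framing extends over
$W$.

The manifold $M=D\cup W$ is orientable, and $\Phi$ extends to a map
$TM\to\ep^{n-1}$ which is onto over $W$. By Lemma~\ref{loc}, as in (1), $M$
corresponds to the datum. Feit's theorem \cite{Fe} says that a bundle map of rank
everywhere at least $r$, where $r$ is smaller than the dimension of the target, is
homotopic through such maps to a differential. So $M$ has a corank $1$ map into
$\R^{n-1}$.

In the fold case, extend $\beta$ to a symmetric form $TM\otimes TM\to\ep^{n-1}$.
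Together with $\Phi$, it defines a section of $J^2(M,\R^{n-1})$ consisting of
regular jets and fold jets. By \cite[Theorem~0.5]{An}, such a section is homotopic
to the jet of a fold map when the target has dimension at least $2$.
\end{proof}

\subsection{Existence of spherical classes}

\begin{lem}\label{spin}
Let $\nu$ be a $7$-dimensional spin bundle over a closed manifold $X$ such that
$TX\oplus\nu$ is stably trivial. Let $S$ be its $8$-dimensional real spinor
bundle. Then $\RP(S)$ is stably parallelizable.
\end{lem}

\begin{proof}
For a unit spinor $s$, Clifford multiplication $v\mapsto v\cdot s$ is an isometry
from $\R^7$ onto $s^\perp$. So the pull-back of $\nu$ is isomorphic to the
vertical tangent bundle $\Hom(\ell,\ell^\perp)$, where $\ell$ is the tautological
line bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hur}, existence]
It is enough to show that $u_1$ or $u_2$ is spherical. For $a\leq3$ we take the
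parallelizable manifold $\RP^{2^a-1}\times\RP^{2^b-1}$.

\smallskip
{\it The case $(a,b)=(4,3)$.} By \cite{La}, $\RP^{15}$ immerses in $\R^{22}$. The
normal bundle is spin, since $w(\RP^{15})=1$. Apply Lemma~\ref{spin}, let $y$
generate $H^1(\RP^{15})$, and put $z=w_1(\ell)$. Then $y^{15}z^7[\RP(S)]=1$. So a
nonzero class is spherical. The nonzero primitive classes in this degree form one
orbit.

\smallskip
{\it The case $(a,b)=(4,2)$.} The Stiefel manifold $V=SO(12)/SO(7)$ is
$6$-connected and carries a stably trivial spin bundle $\nu$ of dimension $7$. Its
spinor bundle $S$ pulls back to $8$ copies of the nontrivial line bundle on
$SO(12)\supset\RP^{11}$. Hence $w_8(S)\neq0$. The standard inclusion of the
stunted projective space $P_7^{11}$ in $V$ is an isomorphism on $H^8$. By James
periodicity, $P_7^{11}$ is stably the $8$-fold suspension of $P_{-1}^3$.

There is a cofibration $P_{-1}^3\to\RP^3_+\to S^0$ whose second map is the
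transfer of the double covering. The diagonal of the framed manifold $\RP^3$ gives
an element of $\pi_3^s(P\wedge\RP^3_+)$ whose Hurewicz image contains
$e_3\otimes e_0$. Its transfer in $\pi_3^s(P)$ is represented by a null-homotopic
map $S^3\to P$, so it is zero. The element therefore lifts to $P\wedge P_{-1}^3$,
and yields an element of $\pi_{11}^s(P\wedge V)$. We obtain a framed
$11$-manifold $X$ with a class $y\in H^1(X)$ and a map to $V$ such that
$y^3w_8(S)[X]=1$.

Apply Lemma~\ref{spin} to $X$ and put $z=w_1(\ell)$. Then
$$y^{15}z^3=0,\qquad y^{11}z^7[\RP(S)]=\Sq^4(y^7)[X]=0,$$
$$y^3z^{15}[\RP(S)]=y^3\bar w_8(S)[X]=y^3w_8(S)[X]=1.$$
The only primitive class with these values is $u_2$.

\smallskip
{\it The case $b=1$, $a\geq4$.} Let $N=2^{a-3}$, and let $X$ be the Snaith summand
of weight $N$ of $\Omega^2S^9$. We use three known facts.
\begin{itemize}
\item The cells of $X$ have dimensions from $7N$ to $8N-1$, and
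$H^{8N-1}(X)=\Z_2$. There is a stable map $f\co X\to S^0$ such that $\Sq^{8N}$ is
nonzero on the bottom class of its cone \cite{Ma}.
\item $X$ is the $7N$-fold suspension of the Brown--Gitler spectrum $B=B(N/2)$
\cite{BP}.
\item For every complex $Z$, the bottom class $\iota\in H^0(B)$ induces a
surjection $\pi_N(B\wedge Z)\to\tH_N(Z)$ \cite{BG}.
\end{itemize}
By Freudenthal's theorem, $X$ is the suspension spectrum of a connected complex.
So $f$ factors through a stable map $g\co X\to P$. Naturality of $\Sq^{8N}$ in the
cones shows that $g^*(y^{8N-1})\neq0$.

Choose $\zeta\in\pi_N(B\wedge P)$ whose Hurewicz image takes the value $1$ on
$\iota\otimes z^N$. We have $z^N=\theta z$ with $\theta=\Sq^{N/2}\cdots\Sq^1$, and
$\iota\otimes\theta z+\chi(\theta)\iota\otimes z$ is hit. So the Hurewicz image
takes the value $1$ on $\chi(\theta)\iota\otimes z$, and $\chi(\theta)\iota$ must
be the nonzero class in $H^{N-1}(B)$.

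Suspending $\zeta$ and applying $g\wedge1$, we get a spherical class $u$ of degree
$2^a$ with $\langle y^{2^a-1}z,u\rangle=1$. Since $g^*(y)=g^*(y^3)=0$, it vanishes
on $yz^{2^a-1}$ and $y^3z^{2^a-3}$. Therefore $u=u_1$.
\end{proof}

\subsection{An Adams differential}

Put $\tH=\tH_*(P)$. For a right $\A$-module $G$ of finite type write
$\Ext^s(G)=\Ext^{s,*}_\A(G^*,\Z_2)$. For $i\geq1$ let $\hh_i\in\Ext^0(\tH)$ be the
class $e_{2^i-1}$. By \cite{CLM, Li}, in the range $s\leq2$ the module
$\Ext^s(\tH)$ over $\Ext(\Z_2)$ is generated by the $\hh_i$ and by classes
$\hat c_i\in\Ext^2(\tH)$, $i\geq0$, subject only to the relations
\begin{equation}\label{rel}
h_i\hh_{i+1}=0,\qquad h_i^2\hh_{i+2}=h_{i+1}^2\hh_{i+1},\qquad
h_ih_{i+2}\hh_{i+2}=0\qquad(i\geq0).
\end{equation}
In the same range, the only relations in the commutative ring $\Ext(\Z_2)$ are
$h_ih_{i+1}=0$ \cite{Ad1}. We give $h_i$ and $\hh_i$ the {\it weight} $2^i$, and
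$\hat c_i$ the weight $11\cdot2^i$. The weight of an element of $\Ext(\tH)$ is its
internal degree plus one.

For $X=S^0$, $P$ or $P_+$, smashing $X$ with the cofibration
$S^{-1}\to P_{-1}^\infty\to P_+$ gives a connecting homomorphism
$$\tau\co\Ext^s\big(\tH_*(X)\otimes H_*(P)\big)\to\Ext^{s+1}\big(\tH_*(X)\big),
\qquad\tau(v\otimes e_{2^i-1})=h_iv.$$
It is a map of Adams spectral sequences \cite[Theorem~2.3.4]{Ra}.

\begin{lem}\label{diff}
If $a>b\geq2$ and $a\geq5$, then $d_2(h_b\hh_a+h_a\hh_b)\neq0$ in the Adams
spectral sequence of $P$.
\end{lem}

\begin{proof}
For $i\geq2$ we have $d_2h_i=h_0h_{i-1}^2$, and this is nonzero for $i\geq4$
\cite{Ad1}. The group $\Ext^2(\tH)$ is spanned in weight $2^i+1$ by
$h_0h_{i-1}\hh_{i-1}$. Applying $\tau$ gives $d_2\hh_i=h_0h_{i-1}\hh_{i-1}$ for
$i\geq4$. For $i=2,3$ both sides vanish. So we have to show that $h_0\omega\neq0$,
where
$$\omega=h_{b-1}^2\hh_a+h_bh_{a-1}\hh_{a-1}+h_{a-1}^2\hh_b+h_ah_{b-1}\hh_{b-1}.$$

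{\it Step 1: halving the degrees.} Let $\mathcal E\subset\A$ be the exterior
algebra on the Milnor primitives. The quotient $\A/\!/\mathcal E$ is $\A$ with
doubled degrees. We use the Cartan--Eilenberg spectral sequence, in which
$E_2^{i,j}$ is $\Ext^i$ over $\A/\!/\mathcal E$ of $\Ext^j_{\mathcal E}(\tH)$.

The groups $\Ext_{\mathcal E}(\tH)$ are the homology of the Koszul complex
$\Z_2[v_0,v_1,\dots]\otimes\tH$ with differential
$e_{2i}\mapsto\sum_lv_le_{2i+1-2^{l+1}}$. This is injective on the submodule
generated by the $e_{2i}$. So $\Ext^j_{\mathcal E}(\tH)$ lies in internal degrees
of the parity of $j+1$. Hence the differential $E_2^{0,2}\to E_2^{2,1}$ is zero,
and nothing in $E_2^{2,1}$ is ever a boundary. The class $\omega$ comes from
$E_2^{2,0}$, and $h_0$ is detected by $v_0$. It suffices to show that their
product in $E_2^{2,1}$ is nonzero.

After halving degrees, the span of the $e_{2i+1}$ becomes $H_*(P)$, and the
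quotient of $\tH$ by it becomes $\tH$. Thus $\Ext^0_{\mathcal E}(\tH)$ becomes
$H_*(P)$, and $\Ext^1_{\mathcal E}(\tH)$ becomes the cokernel of the $\A$-linear
connecting map
$$\tH\to F\otimes H_*(P),\qquad e_i\mapsto\sum_lv_l\otimes e_{i-2^l},$$
where $F=\Ext^1_{\mathcal E}(\Z_2)$ has the basis $v_0,v_1,\dots$. Projecting to
$F\otimes e_0$ shows that $F$ is the quotient of $\tH$ in which $e_{2^l}$ maps to
$v_l$ and the other $e_i$ map to zero. Projecting to the complementary summand
gives a map $\Delta\co\tH\to F\otimes\tH$.

Put $r=a-1$ and $s=b-1$, so that $r>s\geq1$ and $r\geq4$. Let
$$\omega'=h_{s-1}^2\hh_r+h_sh_{r-1}\hh_{r-1}+h_{r-1}^2\hh_s+h_rh_{s-1}\hh_{s-1},$$
where $\hh_0=0$. It now suffices to prove that
\begin{equation}\label{goal}
v_0\otimes\omega'\notin\Delta_*\Ext^2(\tH)\quad\text{in }\Ext^2(F\otimes\tH).
\end{equation}

{\it Step 2: filtering $F$.} Give $v_l$ the filtration $l$ and the weight $2^l$.
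We get a spectral sequence from $F\otimes\Ext(\tH)$ to $\Ext(F\otimes\tH)$, with
first differential $v_l\otimes c\mapsto v_{l-1}\otimes h_{l-1}c$. Everything in
\eqref{goal} has weight $2^r+2^s+1$. This number is odd, exceeds $11$, and has
three binary ones. So in this weight the part of $F\otimes\Ext^1(\tH)$ of positive
filtration is spanned by
$$\sigma_1=v_r\otimes h_0\hh_s,\qquad\sigma_2=v_s\otimes h_0\hh_r,$$
and $\Ext^2(\tH)$ is spanned by
$$\xi_1=h_0h_s\hh_r,\qquad\xi_2=h_0h_r\hh_s.$$
We find the differentials of the $\sigma_i$ and the leading terms of the
$\Delta_*\xi_i$. Note that $\Delta_*\hh_l$ has the leading term
$v_{l-1}\otimes\hh_{l-1}$ for $l\geq2$.
\begin{enumerate}[(i)]
\item If $s=1$, then $\sigma_1=0$. Otherwise $\sigma_1$ hits
$v_{r-1}\otimes h_0h_{r-1}\hh_s$.

\item If $s\geq3$, then $\sigma_2$ hits $v_{s-1}\otimes h_0h_{s-1}\hh_r$. If
$s\leq2$, it can hit only $v_0\otimes h_{s-1}^2\hh_r$. Indeed, it is the product
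of $\hh_r$ with the class $v_sh_0$ in the spectral sequence of $F$, and since
$h_0h_1=0$, that class can hit only $v_0h_{s-1}^2$.

\item If $s=1$, then $\xi_2=0$. If $s\geq3$, the leading term of $\Delta_*\xi_2$
is $v_{s-1}\otimes h_0h_r\hh_{s-1}$. If $s=2$, then $h_0\Delta_*\hh_2$ has
filtration zero because $h_0\hh_1=0$. By weight it is a multiple of
$v_0\otimes h_1\hh_1$, so $\Delta_*\xi_2$ is a multiple of
$v_0\otimes h_rh_1\hh_1$.

\item If $s=1$ or $r=s+1$, then $\xi_1=0$. Let $s\geq2$. For $r\geq s+3$ the
leading term of $\Delta_*\xi_1$ is $v_{r-1}\otimes h_0h_s\hh_{r-1}$. For $r=s+2$
it is $v_s\otimes h_0h_{s+1}\hh_{s+1}$.
\end{enumerate}
To verify the last assertion, work modulo filtration $s-1$ and take
$g=v_{s+1}\otimes e_{3\cdot2^s-1}$. The only nonzero classes $g\Sq^j$ with $j>0$
are
$$g\Sq^{2^s}=v_{s+1}\otimes e_{2^{s+1}-1}+v_s\otimes e_{3\cdot2^s-1}
=\Delta\hh_{s+2},\qquad g\Sq^{2^{s+1}}=v_s\otimes\hh_{s+1}.$$
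So the coboundary of $g$ in the lambda complex gives
$h_s\Delta_*\hh_{s+2}=v_s\otimes h_{s+1}\hh_{s+1}$.

By \eqref{rel} and $r\geq4$, the terms of positive filtration listed in (i)--(iv)
are nonzero and linearly independent. So if $v_0\otimes c$ lies in the image of
$\Delta_*$, then $c=0$ when $s\geq3$, and $c$ is a combination of $h_{s-1}^2\hh_r$
and $h_rh_{s-1}\hh_{s-1}$ when $s\leq2$.

If $r\geq s+2$, then the term $h_{r-1}^2\hh_s$ of $\omega'$ occurs in no relation,
so $\omega'$ is not of this form. If $r=s+1$, then $s\geq3$, and
$\omega'=h_s^2\hh_s+h_{s+1}h_{s-1}\hh_{s-1}\neq0$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hur}, nonexistence]
The remaining cases are $b=0$, $a\geq4$ and $b\geq2$, $a\geq5$. A nonzero
$GL_2(\Z_2)$-submodule of the primitive classes either contains $u_1+u_2$, or is
spanned by $u_1+u_2+u_3$ with $a\geq b+2$.

Suppose that $u_1+u_2$ is spherical. If $b=0$, projection to a factor shows that
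$\hh_a$ is a permanent cycle. Then so is $h_a$, contrary to \cite{Ad1}. If
$b\geq2$, then $\tau(u_1+u_2)=h_b\hh_a+h_a\hh_b$ is a permanent cycle, contrary to
Lemma~\ref{diff}.

Suppose that $a\geq b+2$ and $u_1+u_2+u_3$ is spherical. The map $\tau\circ\tau$
is Singer's algebraic double transfer, which is constant on $GL_2(\Z_2)$-orbits
\cite{Si}. So the nonzero class $h_bh_a$ is a permanent cycle. But the only
permanent cycles $h_bh_a$ with $a\geq b+2$ are $h_0h_2$, $h_0h_3$, $h_2h_4$ and
the $h_1h_a$. This follows from \cite{Ad1, Li, MT, IWX}; the list is assembled in
\cite[\S1]{LWX}. None of these is among our cases.
\end{proof}

\section{Computing the cobordism class of the source manifold}

\subsection{Codimension $-1$}

\begin{lem}\label{milnor}
Let $a>b\geq1$ and $n=2^a+2^b-1$. Put $t=y+z$ and $x=yz$. Then
$H=H_{2^b,2^a}$ is orientable, and for $h\geq2$, all $i_l\geq2$ and $\sum i_l=n$,
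$$w_{i_1}\cdots w_{i_h}[H]=\langle x^{h-1}t^{n-2h+1},u_1\rangle.$$
\end{lem}

\begin{proof}
Let $y$ and $z$ come from $\RP^{2^a}$ and $\RP^{2^b}$. Then
$$w(H)=(1+y^{2^a})(1+z^{2^b})\Big(1+\frac{x}{1+t}\Big).$$
On $H$, the classes $y^{2^a}$ and $z^{2^b}$ annihilate $x$, themselves and each
other. So a product of $h\geq2$ classes as above equals $x^ht^{n-2h}$. Since $H$ is
dual to $t$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Orientable manifolds of dimensions $2$ and $3$ bound, so let $n\geq4$.

(1) Let $(\Si,K)$ be a datum given by Theorem~\ref{real}. The circle bundle
$\pi\co\RP(K)\to\Si$ has vertical tangent bundle
$\Hom(\ell,\ell^\perp)\cong\pi^*L$. Hence $\RP(K)$ is a stably parallelizable
$(n-1)$-manifold. With $y=w_1(\ell)$ and $z=w_1(\ell^\perp)$, it defines a
spherical class $u\in H_{n-1}(P\times P)$. We have $t=y+z$, $x=yz$ and
$\pi_!y=1$, so
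$$\langle yx^{h-1}t^{n-2h},u\rangle=x^{h-1}t^{n-2h}[\Si].$$
As $M$ does not bound, $u\neq0$. Symmetric polynomials in $y,z$ come from $\Si$,
so they vanish on $u$. In particular, $u$ is not of the form $e_m\otimes e_m$.
Thus $n=2^a+2^b-1$ for one of the pairs $a>b$ displayed in Theorem~\ref{hur}.
These give the stated dimensions.

(2) An orientable non-bounding $4$-manifold is cobordant to $\CP^2$. By (1) we may
therefore assume that $n$ is odd or $n=8$. Split the fold datum as
$\Si_0\sqcup\Si_1$, where the form is definite on $\Si_0$ and indefinite on
$\Si_1$.

On $\Si_0$ the form orients $L$. So $t=0$ there, $\Si_0$ is stably parallelizable,
and $K$ is a complex line bundle. Hence $\Si_0$ contributes nothing to
\eqref{numbers} for odd $n$. For $n=8$ it can only contribute $c_1(K)^3[\Si_0]$,
which is divisible by $6$ by the integrality of the Chern character.

Over each point of $\Si_1$ the form has two isotropic lines $A_1$ and $A_2$. The
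form and the exterior product give two isomorphisms $A_1\otimes A_2\to L$, and
exchanging the lines changes the sign of their ratio. Order the lines so that the
ratio is positive. This gives a global splitting $K=A_1\oplus A_2$. Put
$y=w_1(A_1)$ and $z=w_1(A_2)$.

Since $\bar w(\Si_1)=1+t$, relation \eqref{wu} shows that the functional
$tg\mapsto g[\Si_1]$ vanishes on the hit elements of the ideal
$(t)\subset\Z_2[y,z]$. This ideal is a direct summand over $\A$, with complement
$\Z_2[y]$. So there is a primitive class $u'$ of degree $n-1$ with
$$w_{i_1}\cdots w_{i_h}[M]=\langle x^{h-1}t^{n-2h+1},u'\rangle.$$
For $n=8$ the classes $u_1,u_2,u_3$ are carried by the two factors and the
diagonal of $P\times P$, where $xt=0$. Then $M$ bounds, a contradiction.

For odd $n$ the polynomial $x^{h-1}t^{n-2h+1}$ has the form $g(y,z)+g(z,y)$. So it
takes the same value on $u_1$ and $u_2$, and it vanishes on the symmetric class
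$u_3$. By Lemma~\ref{milnor}, $[M]$ is a multiple of $[H_{2^b,2^a}]$. By (1), this
hypersurface is in \eqref{list}.

We turn to the converse. By Theorem~\ref{real} it suffices to construct data. The
Hopf bundle over $S^2$, with a definite form, is a fold datum with $x[\Si]=1$. It
gives the class of $\CP^2$.

If $H_{2^b,2^a}$ is in \eqref{list}, then by Theorem~\ref{hur} the class $u_1$ is
represented by a stably parallelizable manifold $Y$ with line bundles $A_1,A_2$.
Let $\Si\subset Y$ be the zero set of a transverse section of $L=A_1\otimes A_2$.
Let $K=A_1\oplus A_2$, with the quadratic form $(v_1,v_2)\mapsto v_1\otimes v_2$.
This is a fold datum, and $H_{2^b,2^a}$ corresponds to it by Lemma~\ref{milnor}.

Finally, let $\nu$ be the normal bundle of an immersion of $\CP^2$ in $\R^7$. Let
$\Si=\RP(\nu)$, with tautological line bundle $L$, and let $K=L^\perp$. Since
$\nu$ is orientable, $\det K\cong L$, and the vertical tangent bundle is
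$K\otimes L\cong K$. So $T\Si\oplus L\cong T\CP^2\oplus\nu$ is trivial. From
$w(\nu)=(1+t)(1+t+x)$ we get $tx=0$ and $x=t^2+c$, where $c=w_2(\nu)\neq0$. Hence
$x^3=xc^2=t^2c^2\neq0$. A corresponding $8$-manifold has $w_2^4\neq0$.
\end{proof}

\subsection{Binary digits}

We use Wood's method \cite{Wo}. If $v$ has degree $r$, then the Cartan formula
gives
\begin{equation}\label{chi}
uv^2=\chi(\Sq^r)(u)\,v+\sum_{l=1}^r\Sq^l\big(\chi(\Sq^{r-l})(u)\,v\big).
\end{equation}
On a class $b$ of degree one, $\chi(\Sq)b=b+b^2+b^4+\cdots$. So if $u$ is a product
of $e$ classes of degree one, then
\begin{equation}\label{chi2}
\chi(\Sq^r)u\neq0\quad\text{implies}\quad\al(r+e)\leq e.
\end{equation}
This holds for every cohomology class $u$ of degree $e$, because a Steenrod
operation which vanishes on all such products vanishes on all classes of degree
$e$.

\begin{proof}[Proof of Theorem~\ref{rham}]
Assume $p\geq5$, and put $q=k+1$ and $u=i^*w_2(M)$. By Lemma~\ref{loc},
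$ut^{p-3}[\Si]\neq0$, so $t^2\neq0$. We have $w_1(K)=t$. Comparing $w_1$ and $w_2$
in \eqref{selfdual} gives $qt=0$ and $\big(q-1+\binom q2\big)t^2=0$. Hence
$q\equiv2\bmod4$, and $p=n+1-q$ is divisible by $4$.

Let $U$ be the Thom class of $L$, so $U^2=tU$. By \eqref{wu} and \eqref{selfdual},
$ut^{p-3}U$ is not hit in the cohomology of the Thom space. It equals $uv^2$, where
$v=t^{r-1}U$ and $r=p/2-1$. By \eqref{chi} and \eqref{chi2},
$\al(p/2+1)\leq2$. As $p/2$ is even, it is a power of $2$.

By Lemma~\ref{milnor}, the de Rham invariant of $H_{2,2^j}$ is the coefficient of
$y^{2^j-1}z$ in $yz(y+z)^{2^j-2}$, which is $1$.
\end{proof}

Let $R_j$ be the ring of symmetric polynomials in classes $b_1,\dots,b_j$ of degree
one. Part (1) of the next lemma is due to Janfada and Wood \cite{JW}.

\begin{lem}\label{hit}
\begin{enumerate}[\rm (1)]
\item If $R_j$ has an element of degree $d$ which is not hit, then
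$\al(d+j)\leq j$.
\item Let $t$ be a further variable of degree one and $c\geq0$. If the module
$t^cb_1\cdots b_jR_j[t]$ has an element of degree $d$ which is not hit, then
$\al(d+j+c+1)\leq j+c+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (2). The module is spanned by the products $t^fm$, where $f\geq c$ and
$m$ is a monomial symmetric function with all $j$ exponents positive. Suppose that
$i$ of these exponents are odd. Choose $c'\in\{c,c+1\}$ with the parity of $f$, and
put $u=t^{c'}b_1\cdots b_i$. Then $t^fm$ is the transfer from
$\mathfrak S_i\times\mathfrak S_{j-i}$ to $\mathfrak S_j$ of $uv^2$, where $v$ is
invariant under $\mathfrak S_i\times\mathfrak S_{j-i}$ and divisible by
$b_{i+1}\cdots b_j$.

Each product $\chi(\Sq^{r-l})(u)\,v$ in \eqref{chi} has the same invariance and is
divisible by $t^cb_1\cdots b_j$. So its transfer lies in our module. The transfer
commutes with $\A$. If $t^fm$ is not hit, then \eqref{chi2} therefore gives
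$\al(d+e)=\al(2r+2e)\leq e$, where $e=c'+i\leq j+c+1$. The inequality
$\al(d+e)\leq e$ persists when $e$ is increased.

For (1), omit $t$ and the divisibility conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{digit}]
(1) Put $q=k+1$. Let $j$ be the largest index such that $w_j$ is a factor of a
nonzero monomial characteristic number of $M$. Suppose first that $j\leq k$.
Evaluation on $[M]$ factors through
$\Z_2[w_1,w_2,\dots]/(w_{j+1},\dots)=R_j$. In this ring
$w_j\Sq g=w^{-1}\Sq(w_jg)$. By \eqref{wu}, the nonzero functional
$g\mapsto w_jg[M]$ vanishes on the hit elements of degree $n-j$. By
Lemma~\ref{hit}, $\al(n)\leq j\leq k$.

Otherwise Lemma~\ref{loc} shows that some monomial in $t,w_1(K),\dots,w_q(K)$ is
nonzero on $[\Si]$. Now let $j$ be the largest index such that $w_j(K)$ is a
factor of such a monomial, where $w_0=1$ and $0\leq j\leq q$. Evaluation on
$[\Si]$ factors through the ring in which $w(K)=\prod_{l\leq j}(1+a_l)$ for formal
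roots $a_l$. With $b_l=a_l+t$, this ring is $R_j[t]$. Put $c=q+1-j$ and
$U=t^cb_1\cdots b_j$. The class $\bar w(\Si)=(1+t)\,w(K\otimes L)\,w(K)^{-1}$
becomes
$$(1+t)^c\prod_{l\leq j}\frac{1+b_l}{1+a_l}
=\frac{\Sq U}{U}\cdot\frac{w_j(K)}{\Sq w_j(K)}.$$
So by \eqref{wu} the nonzero functional $Ug\mapsto w_j(K)g[\Si]$ vanishes on the
hit elements of $UR_j[t]$. It is defined in degree $n+1-j$. Since $j+c+1=k+3$,
Lemma~\ref{hit} gives $\al(n+k+4-j)\leq k+3$.

(2) Let $m$ be the least multiple of $8$ with $m\geq p$. Then
$\al(m)\leq\al(p)$. Splitting one power of $2$ in half if necessary, write
$m=2^{j_1}+\dots+2^{j_r}$ with $r$ even, $r\leq\al(p)+1$ and all $j_i\geq2$. By
Theorem~\ref{hur}, each $e_{2^{j_i}-1}\otimes e_1$ is represented by a stably
parallelizable manifold with two line bundles. Let $Y^m$ be the product of these
manifolds.

Let $A_1,\dots,A_l$, where $l=2r+3$, be the resulting line bundles on $Y$ together
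with three trivial ones, and put $y_i=w_1(A_i)$. Exactly one monomial
$\prod y_i^{n_i}$ is nonzero on $[Y]$. Among the $n_i$, there are $r$ which are
congruent to $3$ modulo $4$, there are $r$ equal to $1$, and three are zero.

The manifold $X=\RP(A_1\oplus\dots\oplus A_l)$ has dimension
$N=m+2r+2\equiv2\bmod4$. We compute its power sum characteristic number, following
Stong \cite{St}. Let $\xi$ be the class of the tautological line bundle.
Integration over the fiber sends $\xi^{l-1+e}$ to the sum of all monomials of
degree $e$ in the $y_i$. So $y_i^e\xi^{N-e}[X]=1$ exactly when $e\leq n_i$, and
$$s_N[X]=\sum_i(\xi+y_i)^N[X]=\sum_i\sum_{e\leq n_i}\binom Ne
=\sum_i\binom{N-1}{n_i}=r+3=1$$
in $\Z_2$. Thus $X$ does not bound.

We have $p+k-N\geq4$, so there is a non-bounding manifold $X'$ of dimension
$p+k-N$. The product $M=X\times X'$ does not bound, since $\mathfrak N_*$ is a
polynomial ring. It fibers over $Y$, so $TM\oplus\ep^1$ has $m+1\geq p$ independent
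sections. By \cite[Theorem~0.1]{An}, an epimorphism $TM\oplus\ep^1\to\ep^p$ yields
a fold map into $\R^p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{growth}]
By the standard bound for binomial tails, the number of $m\leq N$ with
$|\al(m)-\frac12\log_2m|>\frac\delta4\log_2m$ is $O(N^{1-c})$ for some $c>0$. So
for a set of $p$ of density one, no such $m$ lies in the interval
$[p,p+2\log_2p+4]$. For all large $p$ in this set, Theorem~\ref{digit} gives both
inequalities.
\end{proof}

\subsection{Manifolds with vanishing low Stiefel--Whitney classes}

\begin{proof}[Proof of Theorem~\ref{conj}]
Put $q=k+1\geq3$ and $x=i^*w_q(M)$. By Lemma~\ref{loc}, $w(K)=1+t+x$ and
$i^*w_{q+j}(M)=xt^j$. Every characteristic number with $h\geq2$ factors, all of
degree at least $q$, therefore equals $x^{h-1}t^{n-qh}[\Si]$. The first nonzero
Stiefel--Whitney class of positive degree has degree a power of $2$. So $x=0$ and
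we are done, unless $q=2m\geq4$ is a power of $2$.

In that case $w_2(K)=0$ and $w_2(K\otimes L)=t^2$. By \eqref{selfdual}, $t^2=0$.
So only $n=qh$ and $n=qh+1$ remain. If $n=qh$, the only number which can be nonzero
is $w_q^h[M]$. It then equals $\bar w_n[M]$, which is zero by \eqref{wu}.

Let $n=qh+1$. We must show that $x^{h-1}t[\Si]=0$. Where the Hessian has nonzero
signature it orients $L$, so we may discard those components. Let
$\rho\co\widetilde\Si\to\Si$ be the orientation covering of $L$. By
\eqref{selfdual}, $\widetilde\Si$ is stably parallelizable. The Hessian splits
$\rho^*K$ into a positive and a negative $m$-plane bundle $K_\pm$, and the deck
transformation exchanges them. Hence $K$ is the direct image of $K_+$. With
$u=w_1(K_+)$, the formula for the determinant of a direct image gives
$t=w_1(K)=\rho_!u+mt=\rho_!u$. So
$$x^{h-1}t[\Si]=x^{h-1}u[\widetilde\Si].$$

On $\widetilde\Si$ we have $w(K_+)w(K_-)=1+x$. Therefore $\bar w_j(K_+)=0$ for
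$m<j<q$, and $\bar w_q(K_+)=x$. Newton's formula for the power sum classes gives
$$s_{q+1}(K_+)=\sum_{j=1}^mj\,w_j(K_+)\,\bar w_{q+1-j}(K_+)=ux.$$
Since $4\mid q$, we have $s_{q+1}=\Sq^2s_{q-1}$. Moreover
$\Sq x=x\,w(\rho^*K)=x+x^2$ on $\widetilde\Si$, so $\Sq^1x=\Sq^2x=0$. Thus
$x^{h-1}u=\Sq^2\big(x^{h-2}s_{q-1}(K_+)\big)$, which vanishes on
$[\widetilde\Si]$ by \eqref{wu}.
\end{proof}

\end{document}
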